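\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\FDR}{\mathrm{FDR}}

\title{Finite-sample error control for false discovery rate envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The iterative adaptive two-stage envelope (IATSE) of Mrkvi\v cka and Myllym\"aki estimates the proportion of true null hypotheses from a first Benjamini--Hochberg pass and uses the estimate in a second pass. It has been supported by a theorem that the estimate is conservative, and by simulations. We show that the estimate can be biased downwards, and we find its exact worst-case bias under independence and under arbitrary dependence. We then prove that the procedure, with no correction, nevertheless controls the false discovery rate (FDR) under independence. This holds for any number of hypotheses and any alternatives, at every level for uniform null $p$-values, and at every level up to $0.38$ for discrete or conservative ones. The bound is attained up to an exponentially small term, and it fails as soon as the level of the first pass is raised. As a consequence, IATSE uniformly improves the two-stage procedure of Benjamini, Krieger and Yekutieli.
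\end{abstract}

\noindent\textbf{Keywords:} adaptive procedure, ballot theorem, least favorable configuration, multiple testing, resampling

\section{Introduction}

\subsection{Motivation and overview}

An FDR envelope is a band for a discretized functional test statistic. A hypothesis is rejected exactly where the statistic leaves the band. \citet{MM} introduced such envelopes and recommended the IATSE algorithm for computing them. Written in terms of $m$ pointwise $p$-values, IATSE applies the procedure of \citet{BH} (BH) at level $\alpha$ and obtains $r$ rejections. It estimates the proportion $\pi_0$ of true null hypotheses by
\[
\hat\pi_0=\frac{1-r/m}{1-\alpha r/m},
\]
and then applies BH at level $\alpha/\hat\pi_0$. Theorem 1 of their paper states that $\E\hat\pi_0\ge\pi_0$. Control of the FDR was studied only by simulation.

The aim of this paper is to replace the statement about $\hat\pi_0$ by a guarantee for the whole procedure. The statement itself needs a correction, because its proof treats the data-dependent first-stage threshold as a constant. Theorem~\ref{thm:bias} gives the sharp lower bounds for $\E\hat\pi_0$, and they are below $\pi_0$. Our main result, Theorem~\ref{thm:fdr}, shows that IATSE controls the FDR under independence in spite of this bias.

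The closest earlier result is due to \citet{BKY}. They proved FDR control under independence for a two-stage procedure (TST) that lowers the level to $\alpha/(1+\alpha)$ in both stages. Recently, \citet{IWR} improved TST in two ways. Their TST+ gains the factor $1+\alpha/m$ in the final level. Their TSTBR+ refines a variant of \citet{BR}. Both retain the lowered level, which IATSE does not use. \citet{SG} and \citet{Goeman} give uniform improvements of BH by other means.

The estimate $\hat\pi_0$ is that of \citet{Storey}, evaluated at the BH threshold. For a fixed threshold, \citet{STS} proved FDR control after adding one to the count in the numerator. Data-driven thresholds were treated by \citet{LN}, \citet{HJ}, \citet{Gao} and \citet{GR}. These results rely on an added one, an inflation factor or a cap on the rejection threshold. IATSE has none of them. Moreover, the usual leave-one-out bound on the FDR \citep{BKY,BR,IWR} can exceed $\alpha$ for IATSE, as we show in Section~\ref{sec:fdr}. Our proof therefore retains a negative term which that bound discards.

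We use several known devices. Replacing one $p$-value by an extreme value is standard \citep{FZ,BKY}. Configurations in which all non-null $p$-values are zero are known to be least favorable for certain step-up procedures with fixed critical values \citep{BY,FDR}, and exact calculations for such procedures are given by \citet{RV}. Rearranging the pieces of a random walk is a classical method of fluctuation theory \citep[Chapter XII]{Feller}.

\subsection{Bias and error rate: a motivational example}

Take $m=3$ and $\alpha<1/2$. Let one hypothesis be false with $p$-value zero, and let the two null $p$-values be independent and uniform. The formulas below give
\[
\E\hat\pi_0=\frac{2(1-\alpha)}{3-2\alpha}<\frac23=\pi_0,
\qquad
\FDR=\alpha-\frac{\alpha^3}{3}.
\]
Thus the estimate is not conservative, while the FDR is just below its nominal level. There is almost no room for error in a proof of control.

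\subsection{Outline of the work}

Section~\ref{sec:setup} fixes the setting, and Section~\ref{sec:env} connects $p$-values with envelopes. Section~\ref{sec:est} contains the algorithm, the two theorems and a comparison with earlier procedures. Section~\ref{sec:disc} discusses the limits of the results. A combinatorial lemma is proved in Appendix~\ref{app}.

\section{Multiple hypothesis testing}\label{sec:setup}

Let $p=(p_1,\dots,p_m)\in[0,1]^m$ be the $p$-values. The index sets of the true and false null hypotheses are $\cM_0$ and $\cM_1$, with sizes $m_0$ and $m_1$. Put $\pi_0=m_0/m$ and $\pi_1=m_1/m$. The FDR is the expected proportion of true null hypotheses among the rejections, with $0/0=0$. The null $p$-values are \emph{valid} if $\P(p_i\le t)\le t$ for all $t\in[0,1]$ and $i\in\cM_0$. By independence we mean the following assumption.
\begin{itemize}
\item[(I)] The null $p$-values are mutually independent, and independent of the vector of non-null $p$-values.
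\end{itemize}
Under (I) we condition on the non-null $p$-values and treat them as constants. In the \emph{Dirac-uniform} configuration they are all zero, and the null $p$-values are independent and uniform on $[0,1]$.

For $q\in[0,\infty]^m$ and a slope $x>0$, define
\[
R_x(q)=\max\bigl\{k\in\{0,\dots,m\}:\#\{i:q_i\le xk\}\ge k\bigr\},
\qquad
\cR_x(q)=\{i:q_i\le xR_x(q)\}.
\]
This is BH at level $mx$. Slope $\infty$ rejects everything. Let $q^{i,0}$ and $q^{i,\infty}$ denote $q$ with $q_i$ replaced by $0$ and by $\infty$. The following properties are standard consequences of the definition.
\begin{itemize}
\item[(P1)] The set $\cR_x(q)$ has $R_x(q)$ elements. It grows when $x$ increases or coordinates of $q$ decrease. It does not change when coordinates outside it are replaced by $\infty$.
\item[(P2)] We have $i\in\cR_x(q)$ if and only if $q_i\le xR_x(q^{i,0})$. In this case $\cR_x(q)=\cR_x(q^{i,0})$, and otherwise $\cR_x(q)=\cR_x(q^{i,\infty})$.
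\item[(P3)] If $|B|=k$, then $\cR_x(q)=B$ if and only if $q_i\le xk$ on $B$, $q_i>xk$ outside $B$, and there is \emph{no crossing}:
$\#\{i\notin B:q_i\le x(k+l)\}<l$ for all integers $l\ge1$.
\end{itemize}
Let $\cG_x(q)$ be the $\sigma$-field generated by $\cR_x(q)$ and the coordinates in this set. Suppose that the random coordinates of $q$ are independent and uniform. By (P3), given $\cG_x(q)$ with $R_x(q)=k$, those outside $\cR_x(q)$ are distributed as independent uniform points on $(xk,1]$ conditioned on no crossing. Given only the set $\cR_x(q)$, those inside it are independent and uniform on $[0,\min(xk,1)]$.

Assume (I) and let $i\in\cM_0$. If $x$ is a function of the other $p$-values $p_{-i}$, then (P2) gives
\begin{equation}\label{eq:loo}
\E\left[\frac{\one\{i\in\cR_x(p)\}}{R_x(p)}\,\middle|\,p_{-i}\right]
\begin{cases}
=\min(x,1/m)&\text{if $p_i$ is uniform},\\
\le x&\text{if $p_i$ is valid}.
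\end{cases}
\end{equation}
Summing \eqref{eq:loo} over $i$ under the complete null hypothesis, and rescaling, gives the ballot theorem \citep{Daniels}. For $n$ independent uniform points on $(y,y+T]$ and $xn\le T$, it states that
\begin{equation}\label{eq:ballot}
\P\bigl(\text{fewer than $l$ points are $\le y+xl$, for every integer $l\ge1$}\bigr)=1-xn/T.
\end{equation}

\section{Rank envelope}\label{sec:env}

Let $T_{0k}$ be the observed statistic for hypothesis $k$, and let $T_{1k},\dots,T_{sk}$ be its resamples. If these $s+1$ values are exchangeable, then
\[
p_k=\frac{1+\#\{l\ge1:T_{lk}\ge T_{0k}\}}{s+1}
\]
is valid. For $t<1$, we have $p_k\le t$ if and only if $T_{0k}$ exceeds the $\lfloor t(s+1)\rfloor$-th largest resample, where the zeroth largest is $\infty$. Hence every threshold $t$ defines an envelope. For a two-sided test, one doubles the smaller one-sided $p$-value and uses the rank $\lfloor t(s+1)/2\rfloor$ on both sides. Assumption (I) holds, for example, when the coordinates are independent and are resampled separately. These $p$-values are discrete, so it is important to cover valid $p$-values and not only uniform ones.

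The min-max envelope of \citet{MM} also interpolates between the ordered resamples and extrapolates beyond them. Our results apply to it whenever the resulting nominal $p$-values are valid. This condition cannot be omitted. For independent Cauchy statistics and fixed $s\ge2$, their extrapolated bounds with nominal $p$-value $\alpha/m$ are $O(\log m)$ when all resamples lie in $[-1,1]$. Each coordinate then leaves the envelope with probability at least $\text{const}/\log m$, so the FDR under the complete null hypothesis tends to one.

\section{FDR estimation}\label{sec:est}

\subsection{The two-stage procedure}

We allow the first stage to have its own level $\beta\in(0,1)$. Throughout, $\alpha\in(0,1)$ and
\[
a=\frac\beta m,\qquad
\theta=\frac{1-\alpha}{1-\beta},\qquad
\rho=1+\frac{\beta}{(1-\beta)m},\qquad
c(k)=\alpha\,\frac{1-ak}{m-k}=\alpha\Bigl(a+\frac{1-\beta}{m-k}\Bigr),
\]
with $c(m)=\infty$. The function $c$ is strictly increasing, and $c(0)=\alpha/m$.

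\begin{algorithm}\label{alg}
Two-stage envelope with first-stage level $\beta$:
\begin{enumerate}
\item Compute $r=R_a(p)$.
\item Put $\hat\pi_0=(m-r)/(m-\beta r)$.
\item Apply BH at level $\alpha/\hat\pi_0$, that is, reject $\cR_{c(r)}(p)$. The envelope is the one with threshold $c(r)\max\{R_{c(r)}(p),1\}$.
\end{enumerate}
\end{algorithm}

For $\beta=\alpha$ this is IATSE. Indeed, the largest $t$ with $mt/\max(\#\{i:p_i\le t\},1)\le\alpha$ is $a\max(r,1)$, which is the first-stage threshold of \citet{MM}. Their estimate is therefore the one in step 2. If $r=0$, step 3 rejects nothing, as they prescribe.

Both theorems use the following exact formulas.

\begin{lemma}\label{lem:du}
Let $u$ have the Dirac-uniform distribution, and put $r_u=R_a(u)$.
\begin{itemize}
\item[(i)] For $i\in\cM_0$ and $k_i=R_a(u^{i,\infty})$,
\[
\P\bigl(i\notin\cR_a(u)\mid\cG_a(u^{i,\infty})\bigr)=(1-ak_i)/\rho.
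\]
\item[(ii)] If $m_1\ge1$ and $\beta\le\alpha$, then
\[
\E\bigl[1/R_{c(r_u)}(u)\mid\cG_a(u)\bigr]=\max\{\theta(1/r_u-a),\,1/m\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\cR_a(u^{i,\infty})=B$, $\lambda=ak_i$ and $N=m-k_i$. The $N-1$ coordinates outside $B\cup\{i\}$ are uniform on $(\lambda,1]$ and conditioned on no crossing. We have $i\notin\cR_a(u)$ exactly when $u_i>\lambda$ and all $N$ outside points have no crossing. Since $\lambda+aN=\beta$, Equation \eqref{eq:ballot} gives the probability
\[
(1-\lambda)\,\frac{1-aN/(1-\lambda)}{1-a(N-1)/(1-\lambda)}
=(1-\lambda)\,\frac{1-\beta}{1-\beta+a}=\frac{1-\lambda}{\rho}.
\]

(ii) The case $r_u=m$ is immediate. Otherwise fix the coordinates in $\cR_a(u)$, and put $\lambda=ar_u$ and $N=m-r_u$. Under $\mathbb Q$, let the other $N$ points be independent and uniform on $(\lambda,1]$. Let $C$ be the event of no crossing, so that $\mathbb Q(C)=(1-\beta)/(1-\lambda)$.

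Fix $x\in(a,1/m]$ and write $R=R_x(u)$, $\tau=xR$ and $J=R-r_u$. Given $\cR_x(u)$, the $J$ additional rejected points are independent and uniform on $(\lambda,\tau]$ under $\mathbb Q$. By (P1), only these points can produce a crossing at slope $a$. Hence \eqref{eq:ballot} gives
\[
\mathbb Q\bigl(C\mid\cR_x(u)\bigr)=1-\frac{aJ}{\tau-\lambda}=\frac{(x-a)R}{\tau-\lambda}.
\]
By (P2), applied as in \eqref{eq:loo}, each of the $N$ points contributes $1/(1-\lambda)$ to $\E_{\mathbb Q}[J/(\tau-\lambda)]$. Since $xJ=\tau-\lambda-(x-a)r_u$, we get
\[
\E_{\mathbb Q}\frac{\one_C}{R}=\E_{\mathbb Q}\frac{x-a}{\tau-\lambda}
=\frac1{r_u}\Bigl(1-\frac{xN}{1-\lambda}\Bigr).
\]
Division by $\mathbb Q(C)$ yields
\[
\E[1/R_x(u)\mid\cG_a(u)]=\frac{1-\lambda-xN}{r_u(1-\beta)}.
\]
The right side decreases in $x$. It equals $1/m$ at $x=1/m$, and $\theta(1/r_u-a)$ at $x=c(r_u)>a$. Since $R_x(u)=m$ for $x\ge1/m$, the claim follows.
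\end{proof}

We also need a coupling. Suppose that (I) holds and that the null $p$-values are valid, with distribution functions $F_i$. We may write $p_i=F_i^{-1}(u_i)\ge u_i$ for $i\in\cM_0$, with independent uniform $u_i$. Put $u_i=0$ on $\cM_1$. Then $u$ is Dirac-uniform and $u\le p$.

\subsection{Bias of the estimate}

\begin{theorem}\label{thm:bias}
Let the null $p$-values be valid. The estimate of Algorithm~\ref{alg} satisfies
\[
\E\hat\pi_0\ge\pi_0\,\frac{1-\beta}{1-\beta\pi_1}\quad\text{under arbitrary dependence},
\qquad
\E\hat\pi_0\ge\frac{\pi_0}{\rho}\quad\text{under (I)}.
\]
Both bounds are attained for all $m$, $m_0$ and $\beta$.
\end{theorem}

\begin{proof}
Let $V$ be the number of null $p$-values that are at most $\beta$. Then $r\le m_1+V$, and $\hat\pi_0$ decreases in $r$. Therefore $\hat\pi_0\ge(m_0-V)/(m-\beta m_1)$, and the first bound follows from $\E V\le\beta m_0$. Equality holds if the non-null $p$-values are zero and all null $p$-values equal one uniform variable. In that case $r=m$ with probability $\beta$, and $r=m_1$ otherwise.

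Under (I), the coupling gives $\hat\pi_0(p)\ge\hat\pi_0(u)$. By (P2),
\[
m\hat\pi_0(u)=\sum_{i\in\cM_0}\frac{\one\{i\notin\cR_a(u)\}}{1-ak_i}.
\]
By Lemma~\ref{lem:du}(i), the expectation of this sum is $m_0/\rho$.
\end{proof}

For $m_0\ge1$ both bounds are smaller than $\pi_0$, so Theorem 1 of \citet{MM} does not hold as stated. It becomes true under (I) for $\rho\hat\pi_0$, and under arbitrary dependence for $\hat\pi_0/(1-\beta)$. Neither factor can be reduced.

\subsection{FDR control}\label{sec:fdr}

Let $\FDR_{\rm DU}$ be the FDR of Algorithm~\ref{alg} in the Dirac-uniform configuration with the given $m$ and $m_0$.

\begin{theorem}\label{thm:fdr}
Assume (I).
\begin{itemize}
\item[(a)] If $\beta\le\alpha$ and the null $p$-values are uniform, then
\[
\FDR\le\FDR_{\rm DU}\le\alpha.
\]
Here $\FDR_{\rm DU}=\alpha$ if $m_1=0$, and otherwise
\begin{equation}\label{eq:exact}
\FDR_{\rm DU}=\alpha-m_1\E\bigl[\{1/m-\theta(1/r_u-a)\}_+\bigr].
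\end{equation}
\item[(b)] If $\beta\le\alpha$ and the null $p$-values are valid, then $\FDR\le\rho\alpha$. If also $\beta\le(3-\sqrt5)/2=0.3819\ldots$, then $\FDR\le\alpha$.
\item[(c)] If $\beta>\alpha$, then for every $m$ we have $\FDR>\alpha$ under the complete null hypothesis with uniform $p$-values.
\end{itemize}
\end{theorem}

In particular, IATSE controls the FDR, and its first-stage level is the largest for which Algorithm~\ref{alg} does so.

If $m_1=0$ and $\beta\le\alpha$, the algorithm makes a rejection exactly when BH at level $\alpha$ does. Parts (a) and (b) then follow from \eqref{eq:loo}. In their proofs we may therefore assume that $m_1\ge1$.

The proof of (a) compares $p$ with the vector $p^D$ in which all non-null $p$-values are replaced by zero. For $j\in\cM_0$, let
\[
K_{j,x}(q)=R_x(q^{j,0})-R_x(q^{j,\infty})
\]
be the number of rejections gained by adding a zero $p$-value at $j$. The key fact is that this gain is smaller for $p^D$ on average, even after conditioning.

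\begin{lemma}\label{lem:key}
Assume (I) with uniform null $p$-values. For $j\in\cM_0$ and $0<x\le1/m$,
\[
\E[K_{j,x}(p)\mid\cG_x(p^{j,\infty})]\ge\E[K_{j,x}(p^D)\mid\cG_x(p^{j,\infty})].
\]
\end{lemma}

The lemma is proved in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:fdr}(a)]
\emph{Step 1: the Dirac-uniform case.} The proportion of false discoveries is $1-m_1/R_{c(r_u)}(u)$. Summing \eqref{eq:loo} over $\cM_0$ gives $\E[m_1/r_u]=1-m_0a$. Hence
\[
m_1\theta\,\E(1/r_u-a)=\theta(1-\beta)=1-\alpha,
\]
and Lemma~\ref{lem:du}(ii) gives \eqref{eq:exact}.

\emph{Step 2: a decomposition.} Keep the first stage of $p$, and put $S=\cR_a(p)$, $r=|S|$ and $c_i=c(R_a(p^{i,\infty}))$. For $q\in\{p,p^D\}$, let $Q(q)$ be the proportion of false discoveries in $\cR_{c(r)}(q)$. If $i\notin S$, then $c_i=c(r)$. If $i\in S$, then $i$ is rejected at both slopes, because $a\le c_i\le c(r)$ and $q\le p$. Thus, for $i\in\cM_0$,
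\begin{equation}\label{eq:split}
\frac{\one\{i\in\cR_{c(r)}(q)\}}{R_{c(r)}(q)}
=\frac{\one\{i\in\cR_{c_i}(q)\}}{R_{c_i}(q)}
-\one\{i\in S\}\Bigl(\frac1{R_{c_i}(q)}-\frac1{R_{c(r)}(q)}\Bigr).
\end{equation}
The slope $c_i$ does not depend on $p_i$. By \eqref{eq:loo},
\[
\E Q(q)=\sum_{i\in\cM_0}\E\min(c_i,1/m)-\E D(q),
\qquad
D(q)=\sum_{i\in S\cap\cM_0}\Bigl(\frac1{R_{c_i}(q)}-\frac1{R_{c(r)}(q)}\Bigr).
\]
The first sum is the same for $p$ and $p^D$. We will show that $\E D(p)\ge\E D(p^D)$.

\emph{Step 3: counting jumps.} The function $x\mapsto R_x(q)$ is a nondecreasing right-continuous step function, and it is constant for $x\ge1/m$. Put $h(x)=\#\{i\in S\cap\cM_0:c_i<x\le c(r)\}$. Then
\begin{equation}\label{eq:jumps}
D(q)=\sum_{a<x\le1/m}h(x)\Bigl(\frac1{R_{x-}(q)}-\frac1{R_x(q)}\Bigr),
\end{equation}
where the sum is over the jump points with $h(x)>0$. All its terms are nonnegative.

Fix $j\in\cM_0$ and $p_{-j}$, and write $R^+(x)=R_x(q^{j,0})$ and $R^-(x)=R_x(q^{j,\infty})$. Say that $j$ \emph{causes} a jump at $x\in(a,1/m]$ if $p_j=xR^+(x)$ and $x$ is not one of the finitely many discontinuities of $R^\pm$. In this case (P2) gives $R_{x-}(q)=R^-(x)$ and $R_x(q)=R^+(x)$. Also $p_j>aR_a(p^{j,0})$, so $j\notin S$. By (P1), $h$ then equals the function $h_j$ obtained by computing $h$ from $p^{j,\infty}$.

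The map $x\mapsto xR^+(x)$ is strictly increasing and piecewise linear with derivative $R^+(x)$. Its values on $(a,1/m]$ lie in $[0,1]$. Integrating over the uniform variable $p_j$, the terms of \eqref{eq:jumps} caused by $j$ have conditional expectation
\[
\int_a^{1/m}h_j(x)\Bigl(\frac1{R^-(x)}-\frac1{R^+(x)}\Bigr)R^+(x)\,dx
=\int_a^{1/m}h_j(x)\,\frac{K_{j,x}(q)}{R_x(q^{j,\infty})}\,dx.
\]
The integrand is read as zero where $h_j=0$. Elsewhere its denominator is at least one.

Almost surely no jump is caused by two null $p$-values, since they would be tied. At any jump point $x$, some coordinate of $q$ equals $xR_x(q)>0$. For $q=p^D$ this coordinate must be null, so almost surely every jump in \eqref{eq:jumps} is caused by a null $p$-value. Consequently,
\begin{equation}\label{eq:D}
\E D(q)\ge\sum_{j\in\cM_0}\int_a^{1/m}\E\Bigl[h_j(x)\,\frac{K_{j,x}(q)}{R_x(q^{j,\infty})}\Bigr]dx,
\qquad\text{with equality for }q=p^D.
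\end{equation}

\emph{Step 4: comparison.} For $x>a$, both $h_j(x)$ and $R_x(p^{j,\infty})$ are $\cG_x(p^{j,\infty})$-measurable by (P1). Also $R_x(p^{j,\infty})\le R_x((p^D)^{j,\infty})$. By Lemma~\ref{lem:key}, each expectation in \eqref{eq:D} is therefore at least as large for $p$ as for $p^D$. Hence $\E D(p)\ge\E D(p^D)$, and so $\FDR=\E Q(p)\le\E Q(p^D)$. Finally, $r\le R_a(p^D)$ gives
\[
Q(p^D)=1-\frac{m_1}{R_{c(r)}(p^D)}\le1-\frac{m_1}{R_{c(R_a(p^D))}(p^D)}.
\]
The expectation of the right side is $\FDR_{\rm DU}$.
\end{proof}

Uniformity was essential in Step 3. For valid $p$-values we use a different argument.

\begin{proof}[Proof of Theorem~\ref{thm:fdr}(b)]
Use the coupling $u\le p$. For $i\in\cM_0$, let $\varphi_i$ be the left side of \eqref{eq:split} with $q=p$, so that $\FDR=\sum_{i\in\cM_0}\E\varphi_i$. By \eqref{eq:split} and \eqref{eq:loo},
\[
\E[\varphi_i\mid p_{-i}]\le c_i\le c(k_i).
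\]
Put $Y_i=\one\{i\notin\cR_a(u)\}/(m-r_u)$. Then $\sum_{i\in\cM_0}Y_i=\one\{r_u<m\}$, and Lemma~\ref{lem:du}(i) together with (P2) gives
\begin{equation}\label{eq:Y}
c(k_i)=\rho\alpha\,\E[Y_i\mid\cG_a(u^{i,\infty})].
\end{equation}
This proves $\FDR\le\rho\alpha$. To remove the factor $\rho$, consider the events
\[
A=\{\cM_1\subset\cR_a(p)\},\qquad A_i=\{\cM_1\subset\cR_a(p^{i,\infty})\}.
\]
We have $A_i\subset A$, and the two events agree when $i\notin\cR_a(p)$. The event $A_i$ does not depend on $u_i$. By (P1) and $u\le p$, all these events are $\cG_a(u)$-measurable, and $A_i$ is also $\cG_a(u^{i,\infty})$-measurable. It suffices to prove
\begin{equation}\label{eq:two}
\E\sum_{i\in\cM_0}\varphi_i\one_{A_i}\le\alpha\P(A),
\qquad
\E\sum_{i\in\cM_0}\varphi_i\one_{A_i^c}\le\alpha\P(A^c).
\end{equation}

\emph{First inequality.} The sum vanishes outside $A$. Let $z$ be the number of $i\in\cM_0$ for which $A_i$ fails. On $A$, these indices and all of $\cM_1$ belong to $\cR_a(p)$, and hence to the final rejection set. So on $A$ the sum equals
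\[
1-\frac{m_1+z}{R_{c(r)}(p)}\le1-\frac{m_1+z}{R_{c(r_u)}(u)}.
\]
By Lemma~\ref{lem:du}(ii), its expectation is at most
\begin{equation}\label{eq:first}
\P(A)-\theta\,\E\bigl[\one_A(m_1+z)(1/r_u-a)\bigr].
\end{equation}
On $A$ we can count $m_1+z$ in two ways:
\[
m_1+z=r_u-\sum_{i\in\cM_0}\one_{A_i}\one\{i\in\cR_a(u)\}=m-\sum_{i\in\cM_0}\one_{A_i}.
\]
Therefore
\[
\one_A(m_1+z)\Bigl(\frac1{r_u}-a\Bigr)
=(1-\beta)\one_A-\sum_{i\in\cM_0}\one_{A_i}\Bigl(\frac{\one\{i\in\cR_a(u)\}}{r_u}-a\Bigr).
\]
The last sum has mean zero by \eqref{eq:loo}. Thus \eqref{eq:first} equals $\{1-\theta(1-\beta)\}\P(A)=\alpha\P(A)$.

\emph{Second inequality.} We first check that
\begin{equation}\label{eq:step}
\rho\,c(k-1)\le c(k)\qquad\text{for }1\le k\le m-1.
\end{equation}
With $b=\rho-1=a/(1-\beta)$ and $N=m-k$, this reads $(1+b)\{b+1/(N+1)\}\le b+1/N$. It is equivalent to $bN+b^2N(N+1)\le1$. The left side is at most $bm+(bm)^2=\beta/(1-\beta)^2$, which is at most one for $\beta\le(3-\sqrt5)/2$.

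On $A_i^c$, the set $\cR_a(p^{i,\infty})$ misses an element of $\cM_1$. It is therefore a proper subset of $\cR_a(u^{i,\infty})$, and $c_i\le c(k_i-1)\le c(k_i)/\rho$. By \eqref{eq:Y},
\[
\E[\varphi_i\one_{A_i^c}]\le\E[c_i\one_{A_i^c}]\le\alpha\E[Y_i\one_{A_i^c}]=\alpha\E[Y_i\one_{A^c}].
\]
The last equality holds because $Y_i>0$ implies $i\notin\cR_a(p)$. Summing over $i$ completes the proof of \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}(c)]
We have $\P(r\ge1)=\beta$. Given a nonempty first-stage set, its $p$-values are independent and uniform on $[0,ar]$. By \eqref{eq:ballot}, the second stage then makes a rejection with probability $\min\{1,c(r)/a\}$. This exceeds $c(0)/a=\alpha/\beta$, so $\FDR>\alpha$.
\end{proof}

Equation \eqref{eq:Y} shows why the usual argument is not enough. It drops the last term of \eqref{eq:split} and bounds the FDR by $\sum_i\E c_i$. In the Dirac-uniform configuration this bound equals $\rho\alpha(1-\beta^{m_0})$, which exceeds $\alpha$ for fixed $\pi_0>0$ and large $m$.

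\subsection{Comparison with earlier procedures}

Put $\alpha^*=\alpha/(1+\alpha)$ and $r^*=R_{\alpha^*/m}(p)$. TST, as defined by \citet{BKY}, uses the final slope $\alpha^*/(m-r^*)$. TST+ uses for hypothesis $i$ the slope $(1+\alpha/m)\alpha^*/(m-r_i^*)$, where $r_i^*\le r^*$ is computed with $p_i=1$ \citep{IWR}.

\begin{corollary}
Let $\beta=\alpha$.
\begin{itemize}
\item[(i)] For every $p$, IATSE rejects all hypotheses rejected by BH or by TST. It also rejects all those rejected by TST+, except possibly when $m-1<(1+\alpha)r^*<m$.
\item[(ii)] If $\pi_0>\alpha$, then
$\alpha\bigl(1-2e^{-m(\pi_0-\alpha)^2/2}\bigr)\le\FDR_{\rm DU}\le\alpha$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) We have $c(r)\ge c(r^*)\ge\alpha/m$, which settles BH. If $(1+\alpha)r^*\ge m$, then $c(r^*)\ge1/m$ and IATSE rejects everything. Otherwise
\[
c(r^*)=\Bigl(1+\alpha\,\frac{m-(1+\alpha)r^*}{m}\Bigr)\frac{\alpha^*}{m-r^*}.
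\]
The factor in parentheses exceeds one. It is at least $1+\alpha/m$ when $(1+\alpha)r^*\le m-1$.

(ii) We may assume $m_1\ge1$. By \eqref{eq:exact}, $\alpha-\FDR_{\rm DU}\le\alpha\P\{(1+\alpha)r_u>m\}$. Let $\hat F$ be the empirical distribution function of the null $p$-values. Since $r_u=m_1+m_0\hat F(ar_u)$, on this event
\[
m_0\{\hat F(ar_u)-ar_u\}=(1-\alpha\pi_0)r_u-m_1>\frac{m(\pi_0-\alpha)}{1+\alpha}>\frac{m(\pi_0-\alpha)}2.
\]
The claim follows from the inequality $\P(\sup_t|\hat F(t)-t|>\varepsilon)\le2e^{-2m_0\varepsilon^2}$ of \citet{Massart}.
\end{proof}

For example, let $m=100$, $\alpha=0.05$ and $r=r^*=20$. The final BH level is $0.0595$ for TST, at most $0.0596$ for TST+, and $0.0619$ for IATSE.

\section{Discussion}\label{sec:disc}

Under independence, IATSE applied to valid pointwise $p$-values needs no finite-sample correction at any level used in practice. This includes the rank envelopes of Section~\ref{sec:env}, for any number of resamples. The procedure improves on TST and uses essentially the whole nominal level in its least favorable configuration. We do not claim that it dominates Storey-type procedures with a large threshold, which can estimate $\pi_0$ better when the signals are weak.

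One independent case remains open. For non-uniform valid $p$-values and $\alpha>(3-\sqrt5)/2$, we have proved only $\FDR\le\alpha+\alpha^2/\{(1-\alpha)m\}$ for IATSE. Exact control at such levels is obtained by taking $\beta=0.38$ in Algorithm~\ref{alg}.

Assumption (I) cannot be replaced by the positive regression dependence of \citet{BY}. Take $m=3$, $\beta=\alpha<1/3$ and $p_1=0$. With probability $3\alpha$, let the null $p$-values $p_2,p_3$ be independent and uniform on $[0,3\alpha]$. Otherwise let them be independent and uniform on $(3\alpha,1]$. Each is uniform and is stochastically increasing in the other. In the second case neither is rejected. In the first case, put $y_i=p_i/\alpha$ and let $\alpha\to0$. In the limit, both are rejected when $\min y_i\le2/3$ or $\max y_i\le3/2$, which has probability $17/36$. Exactly one is rejected when $2/3<\min y_i\le1$ and $\max y_i>3/2$, which has probability $1/9$. Thus
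\[
\frac{\FDR}{\alpha}\to3\Bigl(\frac23\cdot\frac{17}{36}+\frac12\cdot\frac19\Bigr)=\frac{10}9.
\]
The control observed by \citet{MM} for correlated functional data must therefore depend on more than this form of positive dependence.

\appendix
\section{Proof of Lemma~\ref{lem:key}}\label{app}

Condition on $\cG_x(p^{j,\infty})$, and let $k=R_x(p^{j,\infty})$ and $M=m-k$. Apart from $j$, the unrejected coordinates consist of $J$ non-null and $N$ null $p$-values, so $M=J+N+1$. Consider the bins
\[
\bigl(x(k+t-1),\,x(k+t)\bigr],\qquad t=1,2,\dots.
\]
The first $M$ bins lie in $(xk,1]$, because $xm\le1$. Let $y_1\le\dots\le y_J$ be the bin numbers of the non-null $p$-values, and put $y_0=0$. Let $\xi=(\xi_1,\dots,\xi_M)$ count the null $p$-values in the first $M$ bins.

Under $\mathbb Q$, let the $N$ null $p$-values be independent and uniform on $(xk,1]$. The probability of a value of $\xi$ under $\mathbb Q$ does not change when its entries are permuted. The conditional law that we need is $\mathbb Q(\,\cdot\mid C)$, where $C$ is the event of no crossing.

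\emph{Last passage times.} Define
\[
X_t=t-\sum_{v\le t}\xi_v,\qquad
L_l=\max\{t\in\{0,\dots,M\}:X_t\le l\},\quad l=0,\dots,J+1.
\]
The walk $X$ starts at zero, rises by at most one per step, and has $X_M\ge J+1$. Hence $X_{L_l}=l$ and $L_0<\dots<L_{J+1}$. Let $n(t)=\#\{l\ge1:y_l\le t\}$. If $e\in\{0,1\}$ zero $p$-values are added to $p^{j,\infty}$, the number of rejections beyond $k$ is
\[
\max\{t\le M:X_t\le e+n(t)\}=\max\{L_{e+l}:0\le l\le J,\ L_{e+l}\ge y_l\}.
\]
To see the equality, note that every $L_{e+l}\ge y_l$ is admissible on the left. Conversely, an admissible $t$ satisfies $y_l\le t\le L_{e+l}$ with $l=n(t)$. For $p^D$, the same count is simply $L_{e+J}$. It follows that
\[
C=\{L_0=0\text{ and }L_l<y_l\text{ for }l=1,\dots,J\}.
\]
On $C$, with $\kappa=\max\{l\in\{0,\dots,J\}:L_{l+1}\ge y_l\}$, we have
\[
K_{j,x}(p)=L_{\kappa+1},\qquad K_{j,x}(p^D)=L_{J+1}-L_J.
\]

\emph{A rearrangement.} On $C$, cut $\xi$ at $L_1,\dots,L_{J+1}$ into $J+1$ blocks and a possibly empty tail. Within each block, all partial sums of the increments $1-\xi_t$ are at least one, and their total is one. Within the tail, all partial sums are at least one. These properties characterize the cuts. Hence, after any permutation of the blocks, $L_0$ is still zero and the last passage times are the new block endpoints.

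Let $\Phi(\xi)$ be obtained by moving block $\kappa+1$, of length $d=L_{\kappa+1}-L_\kappa$, behind the other $J$ blocks. Its last passage times satisfy
\[
L_l'=L_l\quad(0\le l\le\kappa),\qquad
L_l'=L_{l+1}-d\quad(\kappa\le l\le J),\qquad
L_{J+1}'-L_J'=d.
\]
For $1\le l\le\kappa$ we have $L_l'=L_l<y_l$. For $\kappa<l\le J$ we have $L_l'+d=L_{l+1}<y_l$, by the definition of $\kappa$. So $\Phi(\xi)\in C$. Moreover, $L_\kappa'+d=L_{\kappa+1}\ge y_\kappa$, and therefore
\[
\kappa=\max\{l\le J:L_l'+d\ge y_l\}.
\]
Thus $d$ and $\kappa$, and hence $\xi$, can be recovered from $\Phi(\xi)$.

We conclude that $\Phi$ is an injection of the finite set of count vectors in $C$ into itself, and so a bijection. It preserves $\mathbb Q$-probabilities, since it only permutes the entries of each vector. Consequently,
\[
\E_{\mathbb Q}[(L_{J+1}-L_J)\one_C]
=\E_{\mathbb Q}[(L_{\kappa+1}-L_\kappa)\one_C]
\le\E_{\mathbb Q}[L_{\kappa+1}\one_C].
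\]
Division by $\mathbb Q(C)$ proves the lemma. \qed

\end{document}
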